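\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Gonality, subdivisions and disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the gonality of a finite graph without three disjoint cycles equals that of the associated metric graph. Baker's gonality conjecture follows for all such graphs. The hypothesis is sharp: for graphs with three disjoint cycles and no more, the two gonalities can be arbitrarily far apart.
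\end{abstract}

\maketitle

\section{Introduction}

A smooth algebraic curve of genus $g$ has a divisor of positive rank and degree at most $\fl{(g+3)/2}$. The least degree of a divisor of positive rank is called the \emph{gonality}. Using the rank introduced by Baker and Norine \cite{BN}, one defines the gonality of a finite or metric graph in the same way.

By specializing divisors from curves, Baker proved the same bound for metric graphs \cite[Theorem 3.20]{Baker}, and Draisma and Vargas later gave a combinatorial proof \cite{DV}. The divisors found in this way may have chips in the interior of edges, so neither argument applies to finite graphs. Baker made two conjectures about this difficulty \cite[Conjectures 3.10 and 3.14]{Baker}. Let $G$ be a finite graph of genus $g$. Write $\sigma_N(G)$ for the graph obtained by dividing every edge into $N$ parts, and $\Gamma(G)$ for the metric graph in which every edge has length $1$. The \emph{gonality conjecture} asserts that $\gon(G)\leq\fl{(g+3)/2}$. The \emph{subdivision conjecture}, in rank one, asserts that
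$$
\gon(G)=\gon(\sigma_N(G))=\gon(\Gamma(G))
$$
for all $N$. For any given graph, the second statement implies the first.

The gonality conjecture is open. It is known for graphs of genus at most five \cite{AR}, for simple graphs with at most $13$ vertices \cite{DSW}, and for several special families; see \cite{Manjunath} for a recent account. The subdivision conjecture was disproved by van Dobben de Bruyn, Smit and van der Wegen \cite{DSW}. Their basic examples, the \emph{tricycles}, are built from three disjoint cycles. We show that three disjoint cycles occur in every counterexample. Here and below, disjoint means vertex-disjoint.

\begin{theorem*}[\ref{mainTheorem}]
Let $G$ be a graph of genus $g$ that does not contain three disjoint cycles. Then $\gon(G)=\gon(\sigma_N(G))=\gon(\Gamma(G))$ for all $N\geq 1$. In particular, $\gon(G)\leq\fl{(g+3)/2}$.
\end{theorem*}

The hypothesis is unaffected by subdividing edges, uniformly or not. The theorem therefore applies to all subdivisions of simple graphs with at most eight vertices, of the graphs $K_{5,n}$, and of the Petersen and Heawood graphs. It also applies to every graph that becomes a forest when two vertices are deleted. Neither the genus nor the gonality is bounded in this class, as the example of fans shows \cite{Hendrey}.

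In \cite{DSW}, large gaps between the two gonalities are obtained by joining many tricycles. We show that there is no bound on the gap as soon as a third disjoint cycle is allowed.

\begin{theorem*}[\ref{threeCycles}]
For every $t\geq 1$ there is a graph $G_t$ without four disjoint cycles such that $\gon(G_t)\geq 5t$ and $\gon(\Gamma(G_t))\leq 4t+3$.
\end{theorem*}

\noindent Thus the subdivision conjecture in rank one holds for all graphs with at most $\nu$ disjoint cycles exactly when $\nu\leq 2$. We do not settle the gonality conjecture for arbitrary graphs, and we make no claim about higher rank.

The proof has two parts. The definition of positive rank calls for one effective representative for each vertex. We first show that $\nu$ representatives already certify positive rank, where $\nu$ is the largest number of disjoint cycles, and that the certificate survives when chips are moved to the ends of their edges. We then show that any two equivalent divisors can be moved to the vertices in this way so that they remain equivalent. Our criterion for positive rank is a variant of Luo's criterion by special open sets \cite{Luo}. The way we follow chips across cuts comes from the proof by van Dobben de Bruyn and Gijswijt that treewidth bounds gonality \cite{DG}, and the selection of representatives is modeled on Gallai's greedy method for piercing intervals. The following example shows both parts at work.

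\begin{example}
Let $G$ be the graph in Figure \ref{fig:example}, and let $m,m',p,q$ be the midpoints of the edges $ab$, $a'b'$, $az$, $zb$. The divisor $D=m+m'+z$ has positive rank on $\Gamma(G)$. Its chips cannot be moved to the vertices at will. For instance, $a+b'+z$ has rank $0$, since no equivalent effective divisor contains $a'$.

Instead, slide all three chips of $D$ half a unit to the left, or half a unit to the right. This gives
$$
a+a'+p\simeq D\simeq b+b'+q .
$$
Now move $p$ to $a$ and $q$ to $z$. The divisor class changes, but the resulting divisors $2a+a'$ and $b+b'+z$ are again equivalent to each other. Together they contain every vertex, so they have positive rank on $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\coordinate (a) at (0,2); \coordinate (aa) at (0,0);
\coordinate (b) at (6,2); \coordinate (bb) at (6,0);
\coordinate (z) at (3,3.4);
\draw[thick] (a)--(b) (aa)--(bb) (a)--(z)--(b);
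\foreach \s in {15,50}{
\draw[thick] (a) to[bend left=\s] (aa);
\draw[thick] (a) to[bend right=\s] (aa);
\draw[thick] (b) to[bend left=\s] (bb);
\draw[thick] (b) to[bend right=\s] (bb);}
\foreach \v in {a,aa,b,bb,z} \fill (\v) circle (0.08);
\node[above left] at (a) {$a$}; \node[below left] at (aa) {$a'$};
\node[above right] at (b) {$b$}; \node[below right] at (bb) {$b'$};
\node[above] at (z) {$z$};
\fill[red] (3,2) circle (0.07) (3,0) circle (0.07)
 (1.5,2.7) circle (0.07) (4.5,2.7) circle (0.07);
\node[below] at (3,2) {$m$}; \node[below] at (3,0) {$m'$};
\node[above left] at (1.5,2.7) {$p$}; \node[above right] at (4.5,2.7) {$q$};
\end{tikzpicture}
\caption{A graph with five vertices, and the midpoints of four of its edges}
\label{fig:example}
\end{figure}
\end{example}

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite, connected and loopless. Parallel edges are allowed, and two parallel edges form a cycle. We fix a graph $G$ with vertex set $V$, and put $\Gamma=\Gamma(G)$. For $W\subseteq V$, we write $\Gamma[W]$ for the closed subset of $\Gamma$ formed by $W$ and all edges with both ends in $W$.

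We refer to \cite{BN,Baker} for the basics of divisors on graphs. The divisor of a function $f:V\to\ZZ$ is given by
$$
\dv(f)(v)=\sum_{e=vw}\bigl(f(v)-f(w)\bigr).
$$
Adding the divisor of the indicator function $1_S$ of a set $S$ moves one chip into $S$ along each edge that enters it. For an effective divisor $D$ on $G$, let $R(D)$ be the set of functions $f$ for which $D+\dv(f)$ is effective. The divisor $D$ has \emph{positive rank} if every vertex is contained in an effective divisor equivalent to $D$.

We use the following known facts.
\begin{enumerate}
\item[(A)] A divisor on $G$ has the same rank on $G$ and on $\Gamma$ \cite[Theorem 1.3]{HKN}. Hence $\gon(\sigma_N(G))\leq\gon(G)$.
\item[(B)] $\gon(\Gamma)=\min_{N\geq 1}\gon(\sigma_N(G))$ \cite[Theorem 1.3]{DSW}.
\item[(C)] If $G$ has genus $g$, then $\gon(\Gamma)\leq\fl{(g+3)/2}$ \cite[Theorem 3.20]{Baker}.
\item[(D)] A divisor on $\Gamma$ has positive rank if every $v\in V$ is contained in an equivalent effective divisor \cite{Luo}.
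\end{enumerate}

The next lemma is standard.

\begin{lemma}\label{standard}
Let $D$ be an effective divisor on $G$, and let $f,f'\in R(D)$.
\begin{enumerate}
\item The function $\min(f,f')$ is in $R(D)$. If $f(v)\leq f'(v)$, then $D+\dv(\min(f,f'))$ has at least as many chips at $v$ as $D+\dv(f)$.
\item Let $c\in\ZZ$ and $S=\{f>c\}$. There is an effective divisor $D'\simeq D$ such that $D'+\dv(1_S)$ is effective.
\end{enumerate}
\end{lemma}
\begin{proof}
Lowering a function away from $v$ does not decrease the coefficient of $v$ in its divisor, which gives (1). For (2), take $D'=D+\dv(\min(f,c))$, and note that $\min(f,c+1)=\min(f,c)+1_S$.
\end{proof}

In part (2), each edge entering $S$ accounts for its own chip of $D'$ at its outer end, and for its own chip of $D'+\dv(1_S)$ at its inner end.

\begin{definition}
A \emph{lasso} is a pair $L=(U,x)$, where $U\subseteq V$ induces a connected subgraph, and $x\notin U$ is a vertex joined to $U$ by $k\geq 2$ edges. Its \emph{support} is $U\cup\{x\}$. An effective divisor on $\Gamma$ \emph{serves} $L$ if it has a chip on $\Gamma[U]$, or at least $k$ chips on $\Gamma[U\cup\{x\}]$.
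\end{definition}

We say that two lassos meet, or are disjoint, if their supports do so. Every support contains a cycle, so disjoint lassos give rise to disjoint cycles.

\begin{proposition}\label{criterion}
Let $D$ be an effective divisor of positive degree on $G$. Suppose that every lasso is served by some effective divisor on $G$ that is equivalent to $D$. Then $D$ has positive rank.
\end{proposition}
\begin{proof}
Call a vertex \emph{missed} if no effective divisor equivalent to $D$ contains it. Suppose that missed vertices exist, and let $U$ be a connected component of the subgraph that they induce. Let $Y$ be the set of vertices outside $U$ with a neighbor in $U$. It is nonempty because $D$ has positive degree, and none of its vertices is missed.

By Lemma \ref{standard}(2), if some $f\in R(D)$ takes different values at the two ends of an edge, then neither end is missed. So every $f\in R(D)$ is constant on $U\cup Y$.

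For $x\in Y$, let $k_x$ be the number of edges from $x$ to $U$. There is $f_x\in R(D)$ such that $D+\dv(f_x)$ has at least $k_x$ chips at $x$. If $k_x=1$, this holds because $x$ is not missed. If $k_x\geq 2$, it holds because the lasso $(U,x)$ is served by a divisor with no chips on $U$. Adding constants, we may assume that every $f_x$ vanishes on $U\cup Y$. By Lemma \ref{standard}(1), the effective divisor $D+\dv(\min_{x}f_x)$ has at least $k_x$ chips at every $x\in Y$. Adding $\dv(1_U)$ gives an effective divisor with a chip on $U$, which is a contradiction.
\end{proof}

We record divisors on subdivisions of $G$ by means of cochains and integer parts, as in \cite{AE}. A \emph{cochain} is a real function $\theta$ on the oriented edges of $G$ that changes sign when an edge is reversed. A function $u$ on $V$ defines the cochain $du$, whose value on an edge from $w$ to $v$ is $u(v)-u(w)$.

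\begin{definition}
Let $B$ be a divisor on $G$, and let $\theta$ be a cochain. Define $\langle B,\theta\rangle$ to be the divisor on $\Gamma$ whose coefficient at a vertex $v$ is
$$
B(v)+\sum_{e\to v}\fl{\theta(e)},
$$
where the sum is over all oriented edges with head $v$. In addition, it has one chip in the interior of each edge $e$ with $\theta(e)\notin\ZZ$, at distance $\theta(e)-\fl{\theta(e)}$ from the tail.
\end{definition}

Since $\fl{\alpha}+\fl{-\alpha}$ equals $0$ for $\alpha\in\ZZ$ and $-1$ otherwise, $\langle B,\theta\rangle$ has the same degree as $B$. If $f$ is an integer function on $V$, then
\begin{equation}\label{eq:equivalence}
\langle B,\theta+df\rangle=\langle B,\theta\rangle+\dv(f).
\end{equation}
A \emph{rounding} of $\theta$ is an integer cochain $\theta'$ with $|\theta'(e)-\theta(e)|<1$ for all $e$. In that case, $\langle B,\theta'\rangle$ is obtained from $\langle B,\theta\rangle$ by moving each interior chip to an end of its edge. No chip leaves a set of the form $\Gamma[W]$ in this process. We conclude the following.

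\begin{lemma}\label{robust}
Suppose that $\langle B,\theta\rangle$ is effective, and let $\theta'$ be a rounding of $\theta$. Then $\langle B,\theta'\rangle$ is an effective divisor on $G$, and it serves every lasso that $\langle B,\theta\rangle$ serves. \qed
\end{lemma}

\begin{lemma}\label{encoding}
Suppose that $\sigma_N(G)$ has a divisor of degree $d$ and positive rank. Then there are a divisor $B$ of degree $d$ on $G$ and a cochain $\theta$ with values in $\frac1N\ZZ$ such that:
\begin{enumerate}
\item $\langle B,\theta\rangle$ is effective.
\item For every $v\in V$ there is $u:V\to\frac1N\ZZ$ such that $\langle B,\theta+du\rangle$ is effective and contains $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an orientation of each edge $e$ of $G$, and let $e_0,\ldots,e_N$ be the vertices of $\sigma_N(G)$ along it, from tail to head. For a divisor $E$ on $\sigma_N(G)$, let $B_E$ be the divisor on $G$ obtained by moving the chips in the interior of each edge to its tail. Define a cochain by
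$$
\theta_E(e)=\sum_{j=1}^{N-1}\frac jN\,E(e_j).
$$
Suppose that $E$ is effective, with $n_e$ chips in the interior of $e$. Then $0\leq\theta_E(e)\leq n_e$. The edge $e$ contributes $\fl{\theta_E(e)}\geq 0$ chips of $\langle B_E,\theta_E\rangle$ to its head, and $n_e+\fl{-\theta_E(e)}\geq 0$ to its tail. So $\langle B_E,\theta_E\rangle$ is effective, and has at least $E(v)$ chips at every $v\in V$.

Let $D$ be an effective divisor of degree $d$ and positive rank on $\sigma_N(G)$, and set $B=B_D$ and $\theta=\theta_D$. Then (1) holds. For (2), it suffices to show that if $E=D+\dv(f)$ on $\sigma_N(G)$, and $u$ is the restriction of $f/N$ to $V$, then
$$
\langle B_E,\theta_E\rangle=\langle B,\theta+du\rangle .
$$
Let $s_j=f(e_j)-f(e_{j-1})$, and define an integer cochain by $s(e)=s_N$. We have
$$
\theta_E(e)-\theta(e)=\sum_{j=1}^{N-1}\frac jN(s_j-s_{j+1})=du(e)-s(e).
$$
In $B_E-B$, the edge $e$ contributes $s_N$ to its head and $-s_1+(s_1-s_N)=-s_N$ to its tail. Thus $B_E(v)=B(v)+\sum_{e\to v}s(e)$. The terms involving $s$ cancel in $\langle B_E,\theta_E\rangle$, as required.
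\end{proof}

\section{Graphs with few disjoint cycles}\label{sec:proof}

\subsection{The subdivision conjecture}
In this subsection we fix $N$, $B$ and $\theta$ as in Lemma \ref{encoding}. For $u:V\to\frac1N\ZZ$, write $D_u=\langle B,\theta+du\rangle$, and call $u$ \emph{admissible} if $D_u$ is effective. Constant functions are admissible, and adding a constant to $u$ does not change $D_u$. We say that an admissible function $u$ serves a lasso if $D_u$ does. By Lemma \ref{encoding}(2), every lasso is served by some admissible function.

\begin{lemma}\label{monotone}
If $u\leq u'$, with equality on $W\subseteq V$, then $D_u\geq D_{u'}$ on $\Gamma[W]$. In particular, the minimum of finitely many admissible functions is admissible.
\end{lemma}
\begin{proof}
We have $du(e)\geq du'(e)$ whenever the head of $e$ is in $W$, with equality if both ends are in $W$. This gives the first claim. For the second, apply it at each vertex to a function that attains the minimum there.
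\end{proof}

Let $u$ be a nonconstant admissible function with maximum $0$, and set
$$
u^-=\min\left(u,-\tfrac1N\right).
$$
Then $u^-$ is admissible, and its \emph{oscillation}, the difference between its maximum and its minimum, is smaller than that of $u$.

\begin{lemma}\label{split}
Let $u$ be as above, and let $S=\{u=0\}$. If the support of a lasso $L$ meets both $S$ and its complement, then both $u$ and $u^-$ serve $L$.
\end{lemma}
\begin{proof}
Call the edges between $S$ and its complement \emph{crossing}. Since $u=u^-+\frac1N1_S$, the cochain $\theta+du$ is obtained from $\theta+du^-$ by adding $\frac1N$ on each crossing edge, oriented towards $S$. Both cochains have values in $\frac1N\ZZ$. So for $w\notin S$, the difference $D_{u^-}(w)-D_u(w)$ is the number of crossing edges at $w$ with no chip of $D_{u^-}$ in their interior. As $D_u(w)\geq 0$, we can assign distinct chips of $D_{u^-}$ to the crossing edges, each lying on the closed edge to which it is assigned. Likewise, for $v\in S$, the difference $D_u(v)-D_{u^-}(v)$ is the number of crossing edges at $v$ with no chip of $D_u$ in their interior. So there is such an assignment for $D_u$ as well.

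Write $L=(U,x)$, and let $k$ be the number of edges from $x$ to $U$. If $U$ meets both $S$ and its complement, then $\Gamma[U]$ contains a crossing edge, and both divisors have a chip on $\Gamma[U]$. Otherwise, all $k$ edges from $x$ to $U$ are crossing, and both divisors have at least $k$ chips on $\Gamma[U\cup\{x\}]$.
\end{proof}

The next proposition is the main step, and it holds for every graph.

\begin{proposition}\label{piercing}
Let $\calL$ be a family of lassos with no $m+1$ pairwise disjoint members. Then there are $m$ admissible functions such that every member of $\calL$ is served by one of them.
\end{proposition}
\begin{proof}
We may assume that $\calL$ is nonempty. We will find $L_0\in\calL$ and an admissible function that serves every member of $\calL$ meeting $L_0$. The remaining members do not include $m$ pairwise disjoint ones, so the proposition then follows by induction on $m$.

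For $L\in\calL$, let $h(L)\in\frac1N\ZZ$ be the least oscillation of an admissible function that serves $L$. Let $u_L$ be a function attaining it, normalized to have maximum $0$.

We claim that $u_L$ vanishes on the support of $L$. This is clear if $u_L$ is constant. Otherwise, $u_L^-$ does not serve $L$, since its oscillation is less than $h(L)$. By Lemma \ref{split}, the support of $L$ is either contained in $\{u_L=0\}$ or disjoint from it. In the second case $u_L^-\leq u_L$, with equality on the support, so $u_L^-$ serves $L$ by Lemma \ref{monotone}. This contradiction proves the claim.

Choose $L_0\in\calL$ with $h(L_0)$ maximal, and let $\calL_0$ be the set of members of $\calL$ that meet $L_0$. For $L\in\calL_0$, the function $u_L$ vanishes at some vertex of the support of $L_0$. It must then vanish on that entire support. If not, Lemma \ref{split} would show that $u_L^-$ serves $L_0$, and we would have $h(L_0)<h(L)$.

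Now let
$$
u=\min_{L\in\calL_0}u_L .
$$
This function is admissible and nonpositive, and it vanishes on the support of $L_0$. Let $L\in\calL_0$, so that the support of $L$ meets $\{u=0\}$. If it is contained in $\{u=0\}$, then $u\leq u_L$ with equality on the support, and $u$ serves $L$ by Lemma \ref{monotone}. If it is not, then $u$ serves $L$ by Lemma \ref{split}.
\end{proof}

It remains to round two divisors without losing their equivalence.

\begin{lemma}\label{rounding}
Let $\theta_1$ and $\theta_2=\theta_1+du$ be cochains, where $u$ is a real function on $V$. Then there are roundings $\theta_1'$ of $\theta_1$ and $\theta_2'$ of $\theta_2$ such that $\theta_2'=\theta_1'+d\fl{u}$.
\end{lemma}
\begin{proof}
Choose an orientation of each edge. For an edge $e$ from $w$ to $v$, put
$$
\alpha_e=\theta_1(e)+u(v)=\theta_2(e)+u(w),
$$
and define
$$
\theta_1'(e)=\fl{\alpha_e}-\fl{u(v)},\qquad \theta_2'(e)=\fl{\alpha_e}-\fl{u(w)}.
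$$
These are roundings, since $\fl{\alpha}-\fl{\beta}$ always differs from $\alpha-\beta$ by less than $1$. Moreover, $\theta_2'(e)-\theta_1'(e)=\fl{u(v)}-\fl{u(w)}$.
\end{proof}

\begin{proposition}\label{general}
Let $X\subseteq V$ be a set of vertices such that $G-X$ does not contain three disjoint cycles. Then, for every $N\geq 1$,
$$
\gon(G)\leq\gon(\sigma_N(G))+\sum_{x\in X}\val(x).
$$
\end{proposition}
\begin{proof}
Take $B$ and $\theta$ from Lemma \ref{encoding}, with $\deg(B)=\gon(\sigma_N(G))$. Let $\calL$ be the family of lassos whose support avoids $X$. It has no three disjoint members. By Proposition \ref{piercing}, there are admissible functions $u_1,u_2$ such that each member of $\calL$ is served by one of them.

Apply Lemma \ref{rounding} to the cochains $\theta_i=\theta+du_i$, and let $E_i=\langle B,\theta_i'\rangle$. By Lemma \ref{robust}, $E_1$ and $E_2$ are effective divisors on $G$, and each member of $\calL$ is served by one of them. By \eqref{eq:equivalence}, they are equivalent on $G$.

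Every lasso whose support meets $X$ is served by $F=\sum_{x\in X}\val(x)\cdot x$. Hence every lasso is served by $E_1+F$ or by $E_2+F$. By Proposition \ref{criterion}, the divisor $E_1+F$ has positive rank.
\end{proof}

\begin{theorem}\label{mainTheorem}
Let $G$ be a graph of genus $g$ that does not contain three disjoint cycles. Then $\gon(G)=\gon(\sigma_N(G))=\gon(\Gamma(G))$ for all $N\geq 1$. In particular, $\gon(G)\leq\fl{(g+3)/2}$.
\end{theorem}
\begin{proof}
Proposition \ref{general}, with $X$ empty, gives $\gon(G)\leq\gon(\sigma_N(G))$, and the reverse inequality is (A). The remaining statements follow from (B) and (C).
\end{proof}

For graphs of bounded valence, the same argument controls the gap for any number of cycles.

\begin{corollary}\label{valence}
There is an absolute constant $C$ with the following property. If $G$ has at most $\nu$ disjoint cycles and maximal valence $\Delta$, then
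$$
\gon(G)-\gon(\Gamma(G))\leq C\Delta\,\nu\log(\nu+1).
$$
\end{corollary}
\begin{proof}
By the Erd\H{o}s--P\'osa theorem \cite{EP}, some set of at most $C\nu\log(\nu+1)$ vertices meets every cycle. Apply Proposition \ref{general} to this set, and use (B).
\end{proof}

\subsection{Three disjoint cycles}
We now show that Theorem \ref{mainTheorem} is sharp, and that the dependence on the valence in Corollary \ref{valence} cannot be removed. The construction follows the shape of the tricycles of \cite{DSW}, but uses many central vertices and many outer edges.

Fix $t\geq 1$. The graph $G_t$ has vertices $c_i$, $a_{ij}$, $b_{ij}$ and $z_j$, where $i\in\ZZ/3\ZZ$ and $1\leq j\leq t$. Its edges are the following.
\begin{enumerate}
\item Each of $a_{ij}$ and $b_{ij}$ is joined to $c_i$ by $5t$ parallel edges.
\item A single edge $e_{ij}$ joins $b_{ij}$ to $a_{i+1,j}$.
\item A single edge joins each $z_j$ to each $c_i$.
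\end{enumerate}
Let $P_i$ be the set consisting of $c_i$ and all the $a_{ij}$ and $b_{ij}$. Each $P_i$ contains a cycle, and deleting the three vertices $c_i$ leaves a forest. So the largest number of disjoint cycles in $G_t$ is three.

\begin{theorem}\label{threeCycles}
We have $\gon(G_t)\geq 5t$ and $\gon(\Gamma(G_t))\leq 4t+3$.
\end{theorem}
\begin{proof}
On $\Gamma(G_t)$, place one chip at each $c_i$, at each $z_j$, and at the midpoint of each $e_{ij}$. This divisor has degree $4t+3$. Removing the midpoints and the $z_j$ leaves three components, one for each $P_i$, and each component is entered from each of its $3t$ boundary points in a single direction. Moving the chips at these points half a unit into the component gives an equivalent effective divisor that contains every vertex of $P_i$. By (D), our divisor has positive rank.

For the lower bound, suppose that $D$ is an effective divisor on $G_t$ of positive rank and degree less than $5t$. By a \emph{representative} we mean an effective divisor equivalent to $D$. By Lemma \ref{standard}(2), a function $f$ relating two representatives is constant on each $P_i$, since otherwise some representative would have $5t$ chips at one vertex. Consequently, all representatives have the same number $n_{ij}$ of chips on the two ends of $e_{ij}$ together. They also have the same total number $n$ of chips on the vertices $c_i$ and $z_j$. Positive rank implies that $n_{ij}\geq 1$, and
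$$
\deg(D)=n+\sum_{i,j}n_{ij}.
$$

Call $i$ \emph{thin} if $n_{ij}=1$ for some $j$. Some index $i$ is thin, as $\deg(D)<6t$. The single chip on the corresponding edge $e_{ij}$ must be able to visit both of its ends, so $f(c_i)\neq f(c_{i+1})$ for some $f\in R(D)$. A suitable set $\{f>c\}$ then separates $c_i$ from $c_{i+1}$, and cuts each of the $t$ paths $c_i z_j c_{i+1}$. Lemma \ref{standard}(2) gives $n\geq t$. If another index were not thin, we would have $\deg(D)\geq t+4t$. So all three indices are thin. We will show that $n\geq 2t$, which again gives $\deg(D)\geq 5t$.

For each $i$, fix $j$ with $n_{ij}=1$. For a representative $E$, let $y_i(E)\in\{0,1\}$ be its number of chips at $a_{i+1,j}$. Passing to another representative by a function $f$ changes $y_i$ by $f(c_{i+1})-f(c_i)$, and changes $E(c_{i+1})-E(c_i)$ by $t$ times that amount. Therefore the numbers
$$
y=\sum_i y_i(E)\qquad\text{and}\qquad \kappa_i=E(c_{i+1})-E(c_i)-t\,y_i(E)
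$$
do not depend on $E$, and $\sum_i\kappa_i=-ty$. Each $y_i$ takes both values $0$ and $1$, so $y$ is $1$ or $2$. For $k\in\ZZ/3\ZZ$, choose a representative $E_k$ with $y_k(E_k)=2-y$. Then $y_i(E_k)=y-1$ for $i\neq k$.

Let $f$ relate $E_k$ to $E_l$, where $k\neq l$. The three differences $f(c_{i+1})-f(c_i)$ are $1$, $-1$ and $0$ in some order, so $\sum_i f(c_i)$ is not divisible by $3$. The number of chips at $z_j$ changes by $3f(z_j)-\sum_i f(c_i)$, which is therefore nonzero. Thus the three numbers $E_k(z_j)$ are distinct nonnegative integers, and
\begin{equation}\label{eq:hubs}
\sum_k\sum_j E_k(z_j)\geq 3t.
\end{equation}

Next, put $A_m=\sum_k E_k(c_{k+m})$ for $m=-1,0,1$. The definition of the $\kappa_i$ gives
$$
A_1-A_0=3t(2-y)-ty,\qquad A_0-A_{-1}=3t(y-1)-ty .
$$
If $y=1$, then $A_{-1}=A_0+t$ and $A_1=A_0+2t$. If $y=2$, then $A_{-1}=A_1+t$ and $A_0=A_1+2t$. As the $A_m$ are nonnegative, in both cases
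\begin{equation}\label{eq:centres}
\sum_k\sum_i E_k(c_i)=A_{-1}+A_0+A_1\geq 3t.
\end{equation}
The left sides of \eqref{eq:hubs} and \eqref{eq:centres} add up to $3n$. Hence $n\geq 2t$, contradicting $\deg(D)<5t$.
\end{proof}

\end{document}
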